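# Disintegrating the curve complex with saddle connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bestvina, Bromberg and Rasmussen showed that the curve graph sits at the top of a tower of hyperbolic graphs whose base and coarse fibers are quasi-trees. They also proved acylindricity at each level and identified the boundaries and the loxodromic elements. We give a short proof of the whole theorem. It rests on one observation: on a square-tiled surface in a stratum of codimension at least $k$, cylinders parallel to two non-crossing saddle connections are close in the $k$-th graph.

## 1. Introduction

Let $\Sigma$ be an orientable surface of genus $g$ with $p$ punctures, where $3g+p\ge5$, and let $\mathcal C$ be its curve graph. For a train track $\tau$, let $M(\tau)$ be the cone of measured laminations it carries, and put
$$\operatorname{ind}\tau=6g-6+2p-\dim M(\tau).$$
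The index of an ending lamination is the largest index of a track carrying it. Put $m=4g-5$ if $p=0$ and $m=4g+p-4$ if $p>0$, except that $m=2$ for $(g,p)=(2,0)$ and $m=1$ for $(g,p)=(1,2)$.

For $0\le k\le m$, the graph $\mathcal C_k$ has the same vertices as $\mathcal C$. Two curves are adjacent if a track of index $>k$ carries both. Write $d_k$ for the metric. The group $\operatorname{Mod}(\Sigma)$ acts by isometries, and the identity on vertices gives equivariant 1-Lipschitz maps
$$\mathcal C_m\to\mathcal C_{m-1}\to\dots\to\mathcal C_0 .$$
A map is *alignment-preserving* if $d(x,y)+d(y,z)=d(x,z)$ implies the same equality for the images, up to a bounded error.

**Theorem 1** (Main Theorem of [BBR]).

1. *The map $\mathcal C\to\mathcal C_m$ is a quasi-isometry.*
2. *Each $\mathcal C_k$ is hyperbolic, and the maps in the tower are alignment-preserving.*
3. *$\mathcal C_0$ is a quasi-tree. For $k\ge1$, every bounded subset of $\mathcal C_{k-1}$ lies in a bounded set whose preimage in $\mathcal C_k$ is a quasi-convex quasi-tree.*
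4. *The action on each $\mathcal C_k$ is acylindrical. The asymptotic translation lengths of its loxodromic elements have a positive lower bound.*
5. *$\partial\mathcal C_k$ is equivariantly homeomorphic to the space of ending laminations of index $\le k$, and $\mathcal C_k$ has infinite diameter.*
6. *A mapping class is loxodromic on $\mathcal C_k$ exactly when it is pseudo-Anosov and its attracting (equivalently, repelling) lamination has index $\le k$. All other mapping classes are elliptic.*

**Previous work.** Hamenstädt introduced the tower and announced (3) in a 2016 lecture. For $k=0$, Maher, Masai and Schleimer [MMS] proved hyperbolicity, infinite diameter and weak proper discontinuity. Hamenstädt [H2] proved that her version of $\mathcal C_0$ is a quasi-tree and identified its boundary.

The only proof I know of the full theorem is that of [BBR]. It uses a nesting lemma for $\mathcal C_k$, polynomial bounds for subdivisions of splitting sequences, a combination theorem for infinite unions of quasi-trees, and an analysis of coarse intersections of train track sets. Acylindricity is deduced there from a separate estimate for translation lengths.

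**What is new.** The proof below needs none of these ingredients. It has three steps.

- The observation in the abstract (Lemma 3) is proved in two paragraphs.
- It implies that the way a curve separates four points at infinity is stable under suitable changes of the curve (Lemma 4).
- Consequently, two pairs of curves of index $\ge k$ whose geodesics overlap far enough in $\mathcal C_k$ can be spliced into one such pair (Lemma 6).

Parts (3)–(6) then follow by manipulating Gromov products. We also find that the bottleneck constant over a set of diameter $R$ is at most linear in $R$ (Theorem 8).

**Borrowed ideas.** The index of a pair of curves is Hamenstädt's. Its comparison with the index of tracks appears in [BBR], and we reprove it by a different argument. We use the criteria of Kapovich–Rafi and Dowdall–Taylor as [BBR] does. Replacing a curve by its saddle connections follows [MT] and [TW]. A related result, not used here, is that saddle connection graphs are quasi-trees [DPRT].

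## 2. Conventions and quoted results

Constants written $O(1)$ depend only on $\Sigma$. We write $(x|y)_z$ for the Gromov product, and use hyperbolicity in the form $(x|y)_z\ge\min\{(x|w)_z,(w|y)_z\}-\delta$. Define
$$\langle a,b;x,y\rangle=(y|b)_a-(x|b)_a=(a|x)_z+(b|y)_z-(a|y)_z-(b|x)_z ,$$
where $z$ is arbitrary. In a tree this is the signed length of the overlap of the oriented geodesics $[a,b]$ and $[x,y]$. Note that $\langle a,b;x,y\rangle=\langle b,a;y,x\rangle$.

We use the following published results, together with elementary facts about flat surfaces recalled in §4.

**(Q1)** $\mathcal C$ is hyperbolic and pseudo-Anosov classes act loxodromically on it [MM1]. The curves carried by a track form an $O(1)$-quasi-convex subset [MM2, H1].

**(Q2)** If $\alpha,\beta$ fill, the ratio $h(x)=i(x,\alpha)/i(x,\beta)\in[0,\infty]$ coarsely orders nearest-point projections to $[\alpha,\beta]$. That is, in $\mathcal C$,
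$$h(x)\le h(y)\ \Longrightarrow\ (x|\beta)_\alpha\le(y|\beta)_\alpha+O(1).$$
This is Bowditch's description of centers of triangles [B1, §§3–4]; see also [TW, §7].

**(Q3)** The action on $\mathcal C$ is acylindrical. In an acylindrical action on a hyperbolic graph, every element is elliptic or loxodromic, and the translation lengths of loxodromics have a positive lower bound [B2].

**(Q4)** $\partial\mathcal C$ is the space of ending laminations. Curves converge to $\Lambda\in\partial\mathcal C$ exactly when all their accumulation points in $\mathcal{PML}$ have support $\Lambda$ [Kl, H1].

**(Q5)** Let $Y'$ be obtained from a hyperbolic graph $Y$ by adding edges. Suppose that $Y$-geodesics between $Y'$-adjacent vertices have uniformly bounded $Y'$-diameter. Then $Y'$ is hyperbolic, and $Y$-geodesics are uniformly Hausdorff close in $Y'$ to $Y'$-geodesics with the same endpoints [KR, Proposition 2.5]. Moreover, the inclusion induces a homeomorphism onto $\partial Y'$ from the set of points of $\partial Y$ whose quasi-geodesic rays are unbounded in $Y'$ [DT, Theorem 3.2].

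**(Q6)** A connected graph is a quasi-tree if every geodesic lies in a uniform neighborhood of every path with the same endpoints [Ma, Theorem 4.6].

**(Q7)** For a connected recurrent track, $\dim M(\tau)$ is $1-\chi(\tau)$ if $\tau$ is orientable and $-\chi(\tau)$ otherwise [PH, §2.1]. Proper subtracks have larger index.

**(Q8)** A holomorphic quadratic differential in genus 2 with only one zero is the square of an abelian differential. So is an integrable quadratic differential in genus 1 with at most two zeros and poles in total [MS].

## 3. The index of a pair of curves

Fix a complete hyperbolic metric of finite area, so that lifts of curves are geodesics in $\mathbb H^2$. Let $\alpha$ be a curve, and let $\beta$ be a curve or an ending lamination. Let $A_\alpha(\beta)$ be the finite set of isotopy classes of arcs that $\beta$ forms in $\Sigma$ cut along $\alpha$, with endpoints free to slide. Equivalently, $A_\alpha(\beta)$ is the set of $\pi_1\Sigma$-orbits of pairs of adjacent lifts of $\alpha$ that are crossed by a common lifted leaf of $\beta$.

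For curves that do not fill, put $\operatorname{ind}(\alpha,\beta)=\infty$. For curves that fill, put
$$\operatorname{ind}(\alpha,\beta)=6g-6+2p-|A_\alpha(\beta)|-\varepsilon .$$
Here $\varepsilon=1$ if every arc joins opposite sides of $\alpha$, that is, if all crossings have the same sign. Otherwise $\varepsilon=0$. Directly from the definition,
$$A_\alpha(\beta)\subset A_\alpha(\gamma)\ \Longrightarrow\ \operatorname{ind}(\alpha,\beta)\ge\operatorname{ind}(\alpha,\gamma).\tag{3.1}$$

Suppose that $\alpha,\beta$ fill and are in minimal position. Following Thurston, place a unit square at each crossing. This gives a flat surface $X$ on which $\alpha$ is horizontal and $\beta$ is vertical. A complementary region of $\alpha\cup\beta$ with $2n$ sides becomes a vertex of angle $n\pi$. Let $Z$ be the set of *singular points*: the punctures and the vertices of angle other than $2\pi$.

Two arcs of $\beta$ are isotopic exactly when a stack of unpunctured quadrilaterals lies between them. So the union of $\alpha$ with one arc from each class is a spine of $\Sigma\smallsetminus Z$. Euler characteristics give $|A_\alpha(\beta)|=2g-2+|Z|$, and hence
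$$\operatorname{ind}(\alpha,\beta)=4g-4+2p-|Z|-\varepsilon .$$
In particular, the index is symmetric. Also, $|Z|\ge\max\{1,p\}$, and $\varepsilon=1$ exactly when $X$ is a translation surface. Using (Q8) in the two exceptional cases, we see that **every filling pair has index at most $m$.**

**Lemma 2.**

(a) *Let $\alpha,\beta$ fill. Let $\Lambda$ be $\beta$, or an ending lamination with $A_\alpha(\Lambda)\subset A_\alpha(\beta)$. Then some track of index $\operatorname{ind}(\alpha,\beta)$ carries both $\alpha$ and $\Lambda$.*

(b) *Every track $\tau$ carries a curve $\gamma$, passing over each branch at most twice, such that $\operatorname{ind}(\gamma,\beta)\ge\operatorname{ind}\tau$ for all curves $\beta$ carried by $\tau$.*

*Proof.* (a) Smooth the spine above so that both ends of each arc turn left onto $\alpha$. A region with $2n$ sides acquires $n$ cusps, so the result is a track $\tau(\alpha,\beta)$.

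Outside an annulus around $\alpha$, the leaves of $\Lambda$ run parallel to the chosen arcs. After a high power of the appropriate Dehn twist about $\alpha$, they all spiral to the left in the annulus, so they are carried. For $\Lambda=\beta$ every branch is used, so the track is recurrent. It is orientable exactly when $\varepsilon=1$. By (Q7) its index is $\operatorname{ind}(\alpha,\beta)$. Now undo the twist, which fixes $\alpha$.

(b) We may assume that $\tau$ is trivalent. Drive along $\tau$, always taking the left fork. Each directed branch has one successor, so the route ends in a cycle $\gamma$ that uses each directed branch at most once. Draw $\gamma$ in a tie neighborhood of $\tau$, keeping to the left edge of each branch. Draw $\beta$ in the middle.

The curve $\gamma$ changes lanes only when it merges from the right, and then it crosses the mouth of the other small branch. It never uses that mouth itself: two passages of a cycle cannot merge, and a passage in the opposite direction takes the other fork. So $\gamma$ is simple, and it always crosses $\beta$ from right to left.

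Smoothing $\gamma\cup\beta$ transversely to the ties therefore turns every arc of $\beta$ left onto $\gamma$. The curves are in minimal position, because a bigon would become a monogon bounded by a train path. If they fill, we have shown that $\tau$ carries $\tau(\gamma,\beta)$, so $\operatorname{ind}(\gamma,\beta)\ge\operatorname{ind}\tau$. If they do not fill, there is nothing to prove. ∎

**Proof of Theorem 1(1) and (2).** Two disjoint curves form a track of index $6g-8+2p>m$. So $\mathcal C$ is a subgraph of every $\mathcal C_k$. If $\alpha,\beta$ are adjacent in $\mathcal C_m$, Lemma 2(b) gives a curve that fills with neither, so $d_{\mathcal C}(\alpha,\beta)\le4$. This proves (1).

By (Q1), a $\mathcal C$-geodesic between $\mathcal C_k$-adjacent curves stays near a set of $d_k$-diameter at most 1. So (Q5) applies, and $\mathcal C_k$ is hyperbolic. The constants depend only on the hyperbolicity and quasi-convexity constants in (Q1); for versions of those independent of $\Sigma$, see the references in [TW, §2].

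A $\mathcal C_k$-geodesic is close to the $\mathcal C$-geodesic with the same endpoints, and in $\mathcal C_{k-1}$ the latter is close to a $\mathcal C_{k-1}$-geodesic. So alignment is preserved. ∎

We record a consequence. For any of the maps $\mathcal C\to\mathcal C_k$ or $\mathcal C_k\to\mathcal C_{k-1}$, with primes denoting the target, there is $C=O(1)$ such that
$$\langle a,b;x,y\rangle'\le\max\{\langle a,b;x,y\rangle,0\}+C.\tag{3.2}$$
Indeed, let $\bar x,\bar y\in[a,b]$ be centers of the triangles $abx$ and $aby$. They remain centers in the target, so the left side is $d'(a,\bar y)-d'(a,\bar x)+O(1)$. This is at most $d(\bar x,\bar y)+O(1)$. If $\bar y$ precedes $\bar x$, it is at most $O(1)$ by alignment.

In particular, **(Q2) also holds in every $\mathcal C_k$.**

From now on fix $k$. Unless stated otherwise, distances, geodesics and Gromov products are taken in $\mathcal C_k$. Call a pair of curves a **link** if its index is at least $k$. Let $d_{-1}$ be the discrete metric; for $k=0$ every pair is a link. Lemma 2 gives:

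> **(3.3)** The two curves of a link are at $d_{k-1}$-distance at most 2. Curves at $d_{k-1}$-distance at most $R\in\mathbb N$ are joined by a chain of $2R$ links.

## 4. Saddle connections

Let $(\alpha,\beta)$ be a filling link, with flat surface $X$ and ratio $h$ as in (Q2). A *saddle connection* is a straight segment that meets $Z$ exactly in its endpoints. Two saddle connections *cross* if their interiors meet transversely. We use the following standard facts; see [MT, §2] and [DRT, §3].

- For $\theta\in\mathbb Q\cup\{\infty\}$, every leaf of the foliation $F_\theta$ of slope $\theta$ is closed or a saddle connection. The closed leaves represent a set $c(\theta)$ of disjoint curves, and $F_\theta$ is a positive combination of them. These curves have $h=|\theta|$. In particular $c(0)=\{\alpha\}$ and $c(\infty)=\{\beta\}$.
- Saddle connections have rational slope, and rays of irrational slope are dense.
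- Any family of non-crossing saddle connections extends to a triangulation by saddle connections.
- The completed universal cover $\hat X$ is CAT(0). Two non-parabolic points of $\partial\mathbb H^2$ are joined by a flat geodesic, unique up to sliding across a flat strip. Flat geodesics whose endpoints alternate on the circle meet. Flat geodesics that cross transversely at a nonsingular point have alternating endpoints.
- Hence each curve $y$ has a geodesic representative $y^*$ made of pairwise non-crossing saddle connections. Their heights sum to $i(y,\alpha)$, and their widths sum to $i(y,\beta)$.

**Lemma 3.** *If two saddle connections of slopes $\theta,\theta'$ do not cross, then $c(\theta)\cup c(\theta')$ has diameter $O(1)$ in $\mathcal C_k$.*

*Proof.* Extend the two saddle connections to a triangulation. It has $3(2g-2+|Z|)=O(1)$ edges. Take an irrational slope $\eta$ very close to $\theta$. In each triangle, one side meets all the leaves of $F_\eta$. Smooth the dual graph so that the half-branch dual to this side is the large one. The region around a singular point of angle $n\pi$ has $n$ cusps, so we obtain a track. It is a spine of $\Sigma\smallsetminus Z$, it carries $F_\eta$ with positive weights, and it is orientable exactly when $\varepsilon=1$. By (Q7) its index is $\operatorname{ind}(\alpha,\beta)\ge k$.

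This track also carries the curves in $c(\theta)$, and they miss the edge of slope $\theta$. So they are carried by a proper subtrack, which has index $>k$. By Lemma 2(b), this subtrack carries a curve $v$ that crosses each edge at most twice. Thus $c(\theta)$ is within distance 1 of $v$. In the same way, $c(\theta')$ is within distance 1 of a curve $v'$ that crosses each edge at most twice. Since $i(v,v')=O(1)$, these two curves are close already in $\mathcal C$. ∎

Define the *position* of a curve by $\operatorname{pos}(x)=(x|\beta)_\alpha$. For a saddle connection $s$ of slope $\theta$, put $h(s)=|\theta|$, and let $\operatorname{pos}(s)$ be the position of some curve in $c(\theta)$. Then:

- **(P1)** If $h(x)\le h(y)$, then $\operatorname{pos}(x)\le\operatorname{pos}(y)+O(1)$, for curves and saddle connections alike.
- **(P2)** The positions of non-crossing saddle connections differ by $O(1)$.
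- **(P3)** If $s$ crosses no saddle connection of $y^*$, then $\operatorname{pos}(s)=\operatorname{pos}(y)+O(1)$.

Here (P1) is (Q2), and (P2) follows from Lemma 3. For (P3), note that $h(y)$ lies between the least and greatest values of $h$ on the saddle connections of $y^*$, and apply (P1) and (P2).

A **box** consists of four non-parabolic points $q_1,q_2,q_3,q_4\in\partial\mathbb H^2$ in cyclic order. Its *diagonals* are the geodesics $q_1q_3$ and $q_2q_4$. A curve has **type $+$** if one of its lifts separates $\{q_1,q_2\}$ from $\{q_3,q_4\}$. It has **type $-$** if one of its lifts separates $\{q_1,q_4\}$ from $\{q_2,q_3\}$. A curve may have neither type. It cannot have both, since its lifts are disjoint.

A set $Y$ of one or two curves **guards** the box if for each diagonal there is $y\in Y$ none of whose lifts crosses that diagonal.

**Lemma 4** (stability of type). *There is $L=O(1)$ with the following property. Let $(\alpha,\beta)$ be a link, let $Y$ guard a box, and let $\gamma$ be a curve with*
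$$\langle\alpha,\beta;y,\gamma\rangle\ge L\quad\text{for all }y\in Y.$$
*If $\beta$ has type $+$ or $-$, then $\gamma$ has the same type.*

*Proof.* Take $L>2$, so that $\alpha,\beta$ fill. The hypothesis says that $\operatorname{pos}(\gamma)\ge\operatorname{pos}(y)+L$. After relabeling the box, $\beta$ has type $+$.

Let $l,l'\subset\hat X$ be flat geodesics from $q_1$ to $q_3$ and from $q_2$ to $q_4$. Each of them crosses no lift of $y^*$ transversely, for some $y\in Y$. So neither contains a straight ray of irrational slope. Sliding to the edge of a flat strip if necessary, we may assume that both consist of saddle connections.

Call a slope *shallow* if its absolute value is at most that of some saddle connection in $l\cup l'$. Fix a saddle connection $s$ of $\gamma^*$. By (P1) and (P3), every shallow saddle connection has position at most $\operatorname{pos}(s)-L+O(1)$. For large $L$, (P2) gives:
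$$\text{every shallow saddle connection crosses }s.\tag{$*$}$$
In particular $s$ is not shallow, and no segment of $l\cup l'$ is vertical.

It suffices to find a lift of $s$ that crosses both $l$ and $l'$ from the same side. The lift of $\gamma^*$ containing it then separates $\{q_1,q_2\}$ from $\{q_3,q_4\}$. The set $l\cap l'$ is nonempty and convex, so there are two cases.

*Case 1: $l\cap l'$ contains a saddle connection $e$.* The two geodesics traverse $e$ in the same direction. Otherwise a vertical leaf through $e$ would give $\beta$ type $-$. By $(*)$, a lift of $s$ crosses $e$, and we are done.

*Case 2: $l\cap l'$ is a point $x$.* Vertical geodesic rays from $x$ divide $\hat X$ into sectors of angle $\pi$ at $x$. Some nonsingular vertical leaf missing $x$ separates $\{q_1,q_2\}$ from $\{q_3,q_4\}$, and it lies in one sector. So the two forward rays of $l,l'$ at $x$, or else the two backward rays, start in the same sector. They bound a wedge of shallow directions.

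Cut a small Euclidean triangle from this wedge by a segment parallel to $s$. Enlarge the triangle until its far side first contains a singular point $v$. Any lift of $s$ that meets the interior of the segment $xv$ contains a whole cross-section of the triangle. It therefore crosses $l$ and $l'$ from the same side. If $x$ is singular, then $xv$ is a shallow saddle connection, and $(*)$ provides such a lift.

If $x$ is nonsingular, do the same in the opposite wedge to obtain a singular point $v'$. Now it suffices to find a lift of $s$ that meets the interior of the broken path $v'xv$. If this path is straight, apply $(*)$. If not, move a point $w$ from $x$ toward $v$, sweeping out Euclidean triangles $v'xw$. Stop when the side $v'w$ first contains a singular point other than $v'$, which happens at the latest when $w=v$. This side then contains a shallow saddle connection. By $(*)$, a lift of $s$ enters the triangle through it, and must leave through the other two sides, which lie on $v'xv$. ∎

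The next lemma provides boxes that distinguish the two ends of a link.

**Lemma 5.** *There is $K=O(1)$ with the following property. Let $(\alpha,\beta)$ be a link, and let $w$ be a vertex of $[\alpha,\beta]$ at distance at least $K$ from both ends. Then there is a box, guarded by curves within distance $K$ of $w$, for which $\beta$ has type $+$ and $\alpha$ has type $-$.*

*Proof.* Put $a=h(w)\in(0,\infty)$. Rescale $X$ vertically by $1/a$, and take a triangulation by saddle connections of least total length. Let $e$ be a longest edge. If both angles facing $e$ were obtuse, the two adjacent triangles would form a convex quadrilateral inside the disc with diameter $e$. Flipping $e$ would then reduce the total length. So some triangle has no obtuse angle.

The directions of its sides meet every closed interval of directions of length $\pi/2$. In the original coordinates, its three slopes therefore include one with $|\theta|\le a$, one with $|\theta|\ge a$, one in $[0,\infty]$ and one in $[-\infty,0]$. By (P1) and (P2), all three sides have position $\operatorname{pos}(w)+O(1)$. For large $K$ none of them is horizontal or vertical. So two of the slopes satisfy $\theta>0>\theta'$.

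Choose $y\in c(\theta)$. Since $\operatorname{pos}(y)$ is large, $\alpha$ and $y$ fill. The ratio $i(F_\eta,\alpha)/i(F_\eta,y)$ is a constant multiple of $|\eta/(\eta-\theta)|$, so it is smaller at $\eta=\theta'$ than at $\eta=\infty$. Hence some $y'\in c(\theta')$ satisfies
$$\frac{i(y',\alpha)}{i(y',y)}\le\frac{i(\beta,\alpha)}{i(\beta,y)}<\infty .$$
In particular $y'$ crosses $y$. By Lemma 3, $d(y,y')=O(1)$. Applying (Q2) to the pair $(\alpha,y)$ gives
$$d(\alpha,y)\le(y'|y)_\alpha+O(1)\le(\beta|y)_\alpha+O(1).$$
So $y$ is within $O(1)$ of $[\alpha,\beta]$. Its position is $\operatorname{pos}(w)+O(1)$, so $y$ and $y'$ are within $O(1)$ of $w$.

Take crossing lifts of $y$ and $y'$ as diagonals. They are straight lines of positive and negative slope. A vertical leaf near the crossing separates their left ends from their right ends. A horizontal leaf near the crossing separates their upper ends from their lower ends. ∎

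## 5. Splicing and gaps

Fix curves $z,\gamma$ and put $f(x)=(x|\gamma)_z$. A pair $(a,b)$ **spans** the interval $[s,t]$ *for $(z,\gamma)$* if $f(a)\le s$ and $f(b)\ge t$. When $z$ is understood we say "for $\gamma$", and we omit $z$ from Gromov products. If $t>s+2\delta$, hyperbolicity gives two facts.

> **(5.1)** If $(a,b)$ spans $[s,t]$ for $\gamma$ and $(\gamma|\gamma')\ge t$, then $(a,b)$ spans $[s+\delta,t-\delta]$ for $\gamma'$.
>
> **(5.2)** If $(a,b)$ and $(x,y)$ both span $[s,t]$, then $\langle a,b;x,y\rangle\ge t-s-4\delta$.

For (5.2), combine $(b|y)\ge t-\delta$ and $(a|x)\ge\min\{f(a),f(x)\}-\delta$ with $(a|y)\le f(a)+\delta$ and $(b|x)\le f(x)+\delta$.

Put $\ell=L+4\delta$. Two pairs that span a common interval of length $\ell$ thus have overlap at least $L$.

**Lemma 6** (splicing). *If links $(a,b)$ and $(a',b')$ span a common interval of length $\ell$, then $(a',b)$ is a link.*

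*Proof.* The endpoints of two adjacent lifts of $a'$ form a box guarded by $\{a'\}$. Label it so that a curve has type $+$ exactly when one of its lifts crosses both of these lifts. Since $\langle a,b;a',b'\rangle\ge L$, Lemma 4 gives $A_{a'}(b)\subset A_{a'}(b')$. Now apply (3.1). ∎

A **gap** is a closed subinterval of $[0,d(z,\gamma)]$ that no link spans.

**Lemma 7.**

(a) *If $x_0,\dots,x_n$ is a chain of links and $(x_0,x_n)$ spans a gap $I$, then $f(x_i)\in I$ for some $i$. Hence there are at most $2d_{k-1}(z,\gamma)+1$ pairwise disjoint gaps.*

(b) *Every gap contains a gap of length at most $2\ell$.*

*Proof.* (a) Otherwise some link $(x_i,x_{i+1})$ spans $I$. For the second statement, apply this to the chain from $z$ to $\gamma$ given by (3.3).

(b) Suppose that links span all subintervals of $[s,t]$ of length at most $2\ell$. Let a link $(a',b')$ span $[s,u]$, where $s+\ell\le u<t$. Put $u'=\min\{u+\ell,t\}$, and take a link $(a,b)$ spanning $[u-\ell,u']$. By Lemma 6, $(a',b)$ is a link, and it spans $[s,u']$. By induction, a link spans $[s,t]$. ∎

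## 6. The fibers are quasi-trees

**Theorem 8.** *Let $P$ be an edge path in $\mathcal C_k$ of $d_{k-1}$-diameter at most $R$, where $R\ge1$. Every geodesic joining the endpoints of $P$ lies within distance $O(R)$ of $P$.*

*Proof.* Let $z$ be a vertex of the geodesic and put $\Delta=d(z,P)$. Use $z$ as the base point. Consecutive vertices of $P$ have Gromov product at least $\Delta-1$, and the endpoints of $P$ have Gromov product 0. Let $M=O(1)$ be a large integer, specified below.

*Claim. Let $\gamma\in P$, and let $t$ be an integer with $\delta<t\le\Delta-3M$. Then there is $\gamma'\in P$ such that $(\gamma|\gamma')\ge t$ and $[t,t+2M]$ is a gap for $\gamma'$.*

Suppose not. One endpoint of $P$ has Gromov product at most $\delta$ with $\gamma$. Let $\gamma=\gamma_0,\gamma_1,\dots,\gamma_N$ be the subpath leading to it. Whenever $(\gamma_0|\gamma_i)\ge t$, we can choose a link $(a_i,b_i)$ spanning $[t,t+2M]$ for $\gamma_i$. This includes $i=0$.

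Let $w$ be the vertex of $[z,\gamma_0]$ at distance $t+M$ from $z$. It lies within $O(1)$ of $[a_0,b_0]$, and at distance at least $M$ from $a_0$ and $b_0$. For large $M$, Lemma 5 gives a box for which $b_0$ has type $+$ and $a_0$ has type $-$. Its guard $Y$ lies within a distance $K'=O(1)$ of $w$, where $K'$ does not depend on $M$. We require $M\ge K'+\ell+2\delta$.

We show by induction that $(\gamma_0|\gamma_i)\ge t$ and that $b_i$ has type $+$. This holds for $i=0$. Assume it for $i$.

First, $(\gamma_0|b_i)>t+2\delta$. Otherwise, for each $y\in Y$, both $(a_0,b_0)$ and $(b_i,y)$ span $[t+2\delta,\,t+M-K']$ for $\gamma_0$. Then
$$\langle b_0,a_0;y,b_i\rangle=\langle a_0,b_0;b_i,y\rangle\ge L .$$
By Lemma 4 for the link $(b_0,a_0)$, the curve $b_i$ has type $-$, a contradiction. It follows that
$$(\gamma_0|\gamma_{i+1})\ge\min\{(\gamma_0|b_i),(b_i|\gamma_i),(\gamma_i|\gamma_{i+1})\}-2\delta\ge t .$$

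So $b_{i+1}$ is defined. For each $y\in Y$, both $(a_i,b_i)$ and $(y,b_{i+1})$ span $[t+M+K',\,t+2M-\delta]$ for $\gamma_i$. By Lemma 4 for the link $(a_i,b_i)$, the curve $b_{i+1}$ has type $+$.

The induction gives $(\gamma_0|\gamma_N)\ge t>\delta$. This contradiction proves the claim.

Now suppose that $\Delta\ge3(n+1)M$, and put $t_j=3jM$. Start at any $\gamma^0\in P$. The claim gives $\gamma^1,\dots,\gamma^n\in P$ such that $(\gamma^{j-1}|\gamma^j)\ge t_j$ and $[t_j,t_j+2M]$ is a gap for $\gamma^j$. Downward induction on $j$ gives $(\gamma^j|\gamma^n)\ge t_{j+1}-\delta$. By (5.1), the $n$ disjoint intervals
$$[t_j-\delta,\ t_j+2M+\delta],\qquad 1\le j\le n,$$
are all gaps for $\gamma^n$.

By alignment, $d_{k-1}(z,\gamma^n)\le2R+O(1)$; for $k=0$ this is trivial. Lemma 7(a) now gives $n=O(R)$. Hence $\Delta=O(R)$. ∎

**Proof of Theorem 1(3).** For $k=0$, Theorem 8 applies to all paths with $R=1$. So $\mathcal C_0$ is a quasi-tree by (Q6).

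Let $k\ge1$, and let $B$ be a $d_{k-1}$-bounded set of curves. The union of all $\mathcal C_k$-geodesics between points of $B$ is $Q$-quasi-convex for an integer $Q=O(1)$. Let $T$ be the full subgraph on its $Q$-neighborhood. Then $T$ is connected and quasi-convex, and it is $d_{k-1}$-bounded by alignment.

The path metric of $T$ exceeds $d_k$ by at most $4Q$. So geodesics of $T$ stay uniformly close to geodesics of $\mathcal C_k$. By Theorem 8 and (Q6), $T$ is a quasi-tree. Its vertex set is the required bounded set. ∎

## 7. Acylindricity

**Proof of Theorem 1(4).** The action on $\mathcal C_m$ is acylindrical by (Q3) and part (1). Assume that the action on $\mathcal C_k$ is acylindrical, where $k\ge1$. We treat $\mathcal C_{k-1}$, whose metric and Gromov products we mark with primes.

Let $D$ be a large integer, specified below. Given $r\in\mathbb N$, put $\rho=2r+3D$ and suppose that $d'(x,y)\ge3\rho$. We bound the size of
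$$G=\{\phi\in\operatorname{Mod}(\Sigma): d'(x,\phi x)\le r,\ d'(y,\phi y)\le r\}.$$
Let $\sigma$ be a $\mathcal C_k$-geodesic from $x$ to $y$, parametrized by length. Put $f=(\cdot\,|y)_x$ and $f'=(\cdot\,|y)'_x$. By (3.2), for all curves $u,v$,
$$f'(v)-f'(u)\le\max\{f(v)-f(u),0\}+C.\tag{7.1}$$

Choose vertices $\sigma(s_1),\sigma(s_2)$ where $f'$ is within 1 of $\rho$ and $2\rho$ respectively. By (7.1), $s_1<s_2$. Again by (7.1), a link $(a,b)$ spanning $[s_1,s_2]$ would have $f'(b)-f'(a)\ge\rho-2C-2>2$, contradicting (3.3). So $[s_1,s_2]$ is a gap for $(x,y)$. By Lemma 7(b) it contains a gap $I$ of length at most $2\ell$. Fix an integer $t\in[s_1,s_2]$ within 1 of $I$. By (7.1),
$$\rho-C-1\le f'(\sigma(t))\le2\rho+C+1 .$$
Fix also a curve $v$ with $d'(x,v)=f'(v)=3\rho$, and a chain of links $x=x_0,\dots,x_{6\rho}=v$.

Let $\phi\in G$. Applying $\phi$ changes each value of $f'$ by at most $2r$. For large $D$, (7.1) therefore gives
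$$f(\phi x)\le t-2D,\qquad f(\phi v)\ge t+2D,\qquad f(\phi y)\ge t+2D .$$
By Lemma 7(a), applied to the translated chain, there is an $i$ with $f(\phi x_i)\in I$.

Consider an approximating tree for $x,y,\phi x,\phi y,\phi x_i$. Up to an error $O(1)$, the geodesics $\sigma$ and $\phi\sigma$ run together in the same direction along $\sigma([t-2D,t+2D])$, and $\phi x_i$ branches off from both at $\sigma(t)$. On $\phi\sigma$ this branch point has parameter $(\phi x_i|\phi y)_{\phi x}=f(x_i)$. Hence
$$d\big(\phi^{-1}\sigma(t+s),\ \sigma(f(x_i)+s)\big)\le E\qquad\text{for }s=0\text{ and }s=D,$$
where $E=O(1)$ does not depend on $D$ or $r$.

If $\phi,\psi\in G$ give the same $i$, then $\phi\psi^{-1}$ moves both $\sigma(t)$ and $\sigma(t+D)$ by at most $2E$. By acylindricity on $\mathcal C_k$, for large $D$ there are at most $N$ such elements, where $D$ and $N$ depend only on $\Sigma$. Thus $|G|\le(6\rho+1)N$.

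The lower bound on translation lengths follows from (Q3). ∎

## 8. Boundary and loxodromics

**Proposition 9.** *A quasi-geodesic ray $z_0,z_1,\dots$ in $\mathcal C$ converging to $\Lambda$ is bounded in $\mathcal C_j$ if and only if $\operatorname{ind}\Lambda>j$.*

*Proof.* Suppose that a track $\tau$ of index $>j$ carries $\Lambda$. Approximate a measure on $\Lambda$ by rational points of $M(\tau)$, and choose a component $\gamma_n$ of each of the resulting multicurves. Every projective limit of the $\gamma_n$ has zero intersection with $\Lambda$, so $\gamma_n\to\Lambda$ by (Q4). Hence the ray lies in a bounded neighborhood of the union of the $\mathcal C$-geodesics $[z_0,\gamma_n]$. The set $\{\gamma_n\}$ has $d_j$-diameter at most 1, so by alignment the ray is $d_j$-bounded.

Conversely, suppose that the ray is $d_j$-bounded. It is unbounded in $\mathcal C_m$. So there is $k>j$ such that it is unbounded in $\mathcal C_k$ but has $d_{k-1}$-diameter at most some $R\in\mathbb N$. Work in $\mathcal C_k$ with base point $z_0$. By alignment, $d(z_0,z_n)-(z_n|z_{n'})$ is bounded over all $n\le n'$. Hence $(z_n|z_{n'})\to\infty$ as $n,n'\to\infty$.

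Choose chains of links $z_0=x^n_0,\dots,x^n_{2R}=z_n$. Pass to a subsequence so that, for each $i$, the numbers $(x_i^n|z_n)$ are bounded or tend to infinity. The first alternative holds for $i=0$ and the second for $i=2R$. So there are links $(a_n,b_n)$ and a number $s$ with
$$(a_n|z_n)\le s,\qquad (b_n|z_n)\to\infty .$$
Fix a large $N$. By (5.1), all the links $(a_n,b_n)$ with $n\ge N$ span $[s+\delta,s+\delta+\ell]$ for $z_N$. By Lemma 6, $(a_N,b_n)$ is a link for all $n\ge N$.

By (3.2), $(b_n|z_n)\to\infty$ in $\mathcal C$ as well, so $b_n\to\Lambda$. By (Q4), along a subsequence every lifted leaf of $\Lambda$ is a limit of lifts of the $b_n$. Crossing two given geodesics is an open condition, and $A_{a_N}(\Lambda)$ is finite. So for some large $n$, the curves $a_N,b_n$ fill and $A_{a_N}(\Lambda)\subset A_{a_N}(b_n)$. Lemma 2(a) gives $\operatorname{ind}\Lambda\ge k>j$. ∎

**Proof of Theorem 1(5).** The description of $\partial\mathcal C_k$ follows from Proposition 9, (Q4) and (Q5). The homeomorphism is equivariant because $\mathcal C\to\mathcal C_k$ is.

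Almost every measured lamination is supported on an ending lamination. The countably many cones $M(\tau)$ of positive index have measure zero. So ending laminations of index 0 exist, and every $\mathcal C_k$ is unbounded. ∎

**Proof of Theorem 1(6).** If $\phi$ is not pseudo-Anosov, a power of $\phi$ fixes a curve, so $\phi$ is elliptic. If $\phi$ is pseudo-Anosov, its forward orbit is a quasi-geodesic ray in $\mathcal C$ converging to the attracting lamination $\Lambda^+$. By Proposition 9, $\phi$ is elliptic on $\mathcal C_k$ exactly when $\operatorname{ind}\Lambda^+>k$. Otherwise it is loxodromic, by part (4) and (Q3). Applying this to $\phi^{-1}$ gives the statement for the repelling lamination. ∎

In [BBR] the last criterion is also phrased as follows: all invariant tracks of the pseudo-Anosov class have index $\le k$. This is the same condition. An invariant track carries $\Lambda^+$. Conversely, a track carrying $\Lambda^+$ can be split to an invariant one [A, §3], and splitting does not lower the index.
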